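# Existence and Uniqueness of the Evaluation of Extruded Graphs on Arbitrary Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farnsteiner and Schweigert evaluate extruded graphs labeled by spherical fusion categories and traced bimodule categories. They show that on the 2-sphere this evaluation is determined by three moves and its values on all lasso graphs. We treat every compact connected oriented surface, and admit arbitrary pivotal finite tensor categories and finite bimodule categories, in any characteristic. A non-zero evaluation that is additive in the node labels and invariant under contraction exists if and only if the tensor categories are unimodular. Contraction and edge fusion then determine the evaluation up to a single scalar. They also determine the block spaces in which it takes its values.

*Key words:* state-sum; defects; extruded graphs; finite tensor categories; unimodularity

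## 1 Introduction

A state-sum model of Turaev–Viro type builds an invariant of a 3-manifold from local weights, one for each vertex of a skeleton. Each weight is the value of a labeled graph on a small sphere around the vertex [TV]. If the manifold carries defects, the graph needs richer labels: tensor categories on its domains, bimodule categories and objects in them on its lines, and objects of cyclic relative Deligne products on its nodes. Farnsteiner and Schweigert [FS] call a surface with these data an *extruded graph*. Its labels determine a *node space* $\mathrm N$ and, following [FSS2], a *block space* $\mathrm T$.

For spherical fusion categories and traced semisimple bimodule categories in characteristic zero, an evaluation $\mathrm N\to\mathrm T$ is constructed in [FS]. It is invariant under orientation reversal **OR**, contraction **C** and edge fusion **EF** [FS, Theorem 4.4]. On the sphere, it is characterized by these moves and its values on all *lasso graphs*, which have one node and one line [FS, Theorem 4.7].

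Both restrictions matter for the arguments given there. The uniqueness proof removes innermost loops, and these need not exist in positive genus. The construction uses a projection onto the block space that comes from semisimplicity, and the case of non-semisimple labels is left open in [FS, Remark 3.2].

We remove both restrictions. The surface may have any genus and any number of boundary circles. Domains carry pivotal finite tensor categories and lines carry finite bimodule categories. We need no sphericality, no traces and no condition on the characteristic. Call a family of maps $\mathrm N\to\mathrm T$ *additive* if it respects direct sums of node labels. Our results are as follows.

- **Existence.** There is an additive evaluation that is invariant under the three moves and extends the one of [FS] (Theorem 4.2). It is non-zero for unimodular domain labels. If one domain label is not unimodular, every additive family that is invariant under **C** vanishes on the graph (Theorem 4.6).
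- **Uniqueness.** An additive family that is invariant under **C** and **EF** is a scalar multiple of the evaluation, so a single number normalizes it. Without additivity, the values on any one underlying unlabeled graph suffice (Theorem 4.9). The lasso on the sphere gives back [FS, Theorem 4.7].
- **Universality.** The block spaces need not be prescribed. Every additive move-invariant family with values in left exact functors factors uniquely through the evaluation (Theorem 4.11).

For existence, we replace the projection by averaging with an integral. For uniqueness, we simplify the labels instead of the graph. The move **C** lets us push a bimodule functor from one end of a line to the other. In this way every vector in every node space is produced from one vector on a *vacuum graph*, whose lines carry free bimodule categories. The block space of the vacuum graph is the tensor product of the spaces of integrals of the domain labels, and so has dimension at most one.

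Several ingredients are known. Non-semisimple block spaces, and their invariance under contraction and fusion, are due to Fuchs, Schaumann and Schweigert in the framed setting [FSS2]. The categorical theory of integrals that we use is Shimizu's [Sh1, Sh2]. Replacing weighted sums over simple objects by integrals is a classical device; see [He] and, for theories of Turaev–Viro type, [CGPV].

Related work includes the semisimple defect state sums of [Me, CM], the skein descriptions of state spaces in [MSWY, KR], and the characterization of Turaev–Viro theories by boundary locality in [SS]. To our knowledge, none of these classifies evaluations of extruded graphs. We do not construct a three-dimensional theory, and, as in [FS], all domains are disks.

Section 2 collects the algebraic tools. Section 3 defines the evaluation and introduces vacuum graphs. Section 4 describes the moves and contains the main theorems. The verification of the moves and the computation for vacuum graphs are deferred to two appendices.

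## 2 Algebraic preliminaries

Let $\mathbb K$ be an algebraically closed field of any characteristic. Categories used as labels are finite abelian and $\mathbb K$-linear, and functors are linear [EGNO]. By a *tensor category* we mean a pivotal finite tensor category with simple unit $1$. Actions on bimodule categories are exact in both variables, but the bimodule categories need not be exact in the sense of [EGNO].

As in [FS], we treat monoidal, module and pivotal structures as strict and write $\langle x,y\rangle$ for Hom-spaces. The opposite $\overline{\mathcal M}$ of a bimodule category has the actions $b\,\overline m\,a=\overline{a^*mb^*}$. We call the hypotheses of [FS], recalled in the introduction, the *fusion setting*.

### 2.1 Left exact functors and contractions

An object $x\in\mathcal M_1\boxtimes\dots\boxtimes\mathcal M_n$ is the same as a contravariant functor to $\mathrm{vect}$ that is left exact in each variable, namely
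$$X(m_1,\dots,m_n)=\langle m_1\boxtimes\dots\boxtimes m_n,x\rangle .$$
We use both descriptions. Injective objects of a Deligne product are direct sums of pure tensors $x_1\boxtimes\dots\boxtimes x_n$. Taking injective copresentations gives the following principle.

**Lemma 2.1.** *Let $\alpha\colon F\to F'$ be a natural transformation of functors on a Deligne product, with $F'$ left exact. If $\alpha$ vanishes on pure tensors, it vanishes. If $F$ is also left exact and $\alpha$ is invertible on pure tensors, it is invertible.*

Consider $\mathcal M\boxtimes\overline{\mathcal M}$, so that $X(m,\overline n)$ is contravariant in $m$ and covariant in $n$. The *silent object* is the end $\mathrm I_{\mathcal M}=\int_m m\boxtimes\overline m$. The *contraction* of $X$ is the left exact coend [Ly, FSS1]
$$\oint^mX(m,\overline m):=\langle\mathrm I_{\mathcal M},x\rangle .$$
The projections of the end give maps $\delta_m\colon X(m,\overline m)\to\oint X$. They satisfy the *dinaturality relations*
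$$\delta_{m'}X(g,1)u=\delta_mX(1,g)u\qquad\text{for } g\colon m'\to m,\ u\in X(m,\overline{m'}).\tag{2.1}$$
Contraction is left exact in $X$ and preserves left exactness in further variables. Contractions in different variables commute, and $\mathrm I_{\mathcal M\boxtimes\mathcal N}=\mathrm I_{\mathcal M}\boxtimes\mathrm I_{\mathcal N}$.

**Lemma 2.2** (cf. [FSS1]). *For $p\in\mathcal M$ and a left exact contravariant functor $Y$, there is a natural isomorphism*
$$\oint^m\langle p,m\rangle\otimes Y(m)\cong Y(p),\qquad\delta_m(g\otimes u)\mapsto Y(g)u .$$
*Hence, if $x$ is a sum of pure tensors, the $\delta_m$ are jointly surjective, with (2.1) as the only relations.*

*Proof.* Write $\mathcal M=E\text{-mod}$ for a finite-dimensional algebra $E$. Then $\mathcal M\boxtimes\overline{\mathcal M}$ is the category of $E$-bimodules, and $\mathrm I_{\mathcal M}=E$. For $Y=\langle-,y\rangle$ the contraction is $\mathrm{Hom}_{E|E}(E,\mathrm{Hom}_{\mathbb K}(p,y))=\langle p,y\rangle$. By the Yoneda lemma, this is also the ordinary coend. ∎

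If $\mathcal M$ is a left $\mathcal A$-module category, the adjunction between the actions of $a$ and $a^*$ gives $\int_m am\boxtimes\overline m\cong\int_m m\boxtimes\overline m a$. We call this isomorphism *sliding*; it is the balancing of the silent object in [FS, FSS2]. On contractions it induces
$$s_a\colon\oint^mX(am,\overline m)\to\oint^mX(m,\overline ma),\qquad s_a\delta_m=\delta_{am}X(1,\eta),\tag{2.2}$$
where $\eta\colon m\to a^*am$ is the unit. Sliding is natural and multiplicative in $a$. For a bimodule category, the slidings on the two sides commute.

### 2.2 Centers and relative Deligne products

Let $\mathcal Y$ be an $\mathcal A$-$\mathcal A$-bimodule category, with center $Z_{\mathcal A}(\mathcal Y)$ and forgetful functor $U$. We use the following standard facts; see [FSS3, FSS2].

- **(Z1)** Objects of the center correspond to left exact functors $X$ with a *balancing*: natural isomorphisms $X(ka)\cong X(ak)$ that are unital and multiplicative in $a$.
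- **(Z2)** The functor $U$ has exact left and right adjoints $L$ and $R$, with $ULk=\int^aa^*ka$ and $URk=\int_aaka^*$. They commute with exact bimodule functors.
- **(Z3)** The adjoint of a bimodule functor is a bimodule functor, and the unit and counit are bimodule transformations. Hence the adjunction lifts to centers. In particular, if $\Phi$ is an exact bimodule functor, the pull-back $X\mapsto X\circ\Phi$ is right adjoint to the exact functor $Z(\Phi)$.
- **(Z4)** We have $Z_{\mathcal A\boxtimes\mathcal B}(\mathcal Y\boxtimes\mathcal Y')\simeq Z_{\mathcal A}(\mathcal Y)\boxtimes Z_{\mathcal B}(\mathcal Y')$.
- **(Z5)** The relative Deligne product $\mathcal M\,\square\,\mathcal N=Z_{\mathcal B}(\mathcal M_{\mathcal B}\boxtimes{}_{\mathcal B}\mathcal N)$ is associative and unital. The equivalence $\mathcal B\,\square\,\mathcal N\to\mathcal N$ is $X\mapsto X(1,-)$, and it sends $L(1\boxtimes n)$ to $n$.

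### 2.3 Integrals and averaging

The space of *integrals* of $\mathcal A$ is $\mathrm{Int}(\mathcal A)=\langle1,L1\rangle$, formed in the Drinfeld center $Z(\mathcal A)$. Recall that $\mathcal A$ is *unimodular* if its distinguished invertible object $D$ is trivial. Fusion categories are unimodular. Shimizu proves that $R(a)\cong L(Da)$ [Sh1, equation (1.2)]. Hence $\mathrm{Int}(\mathcal A)\cong\langle1,D^*\rangle$, which gives the following.

**Proposition 2.3** ([Sh1]). *The space $\mathrm{Int}(\mathcal A)$ is one-dimensional if $\mathcal A$ is unimodular, and zero otherwise.*

For every $\mathcal A$ we fix a vector $\Lambda_{\mathcal A}$ spanning $\mathrm{Int}(\mathcal A)$, with $\Lambda_{\mathrm{vect}}=\mathrm{id}$. For $z\in Z(\mathcal A)$, precomposition with $\Lambda_{\mathcal A}$ is the *averaging map*
$$\mathrm{av}\colon\ \langle1,Uz\rangle=\langle L1,z\rangle\to\langle1,z\rangle .$$

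**Example 2.4.** In the fusion setting, the retraction $\langle1,Uz\rangle\to\langle1,z\rangle$ of [FS, Section 2.8] is natural in $z$. By the Yoneda lemma it is given by an integral, which we take as $\Lambda_{\mathcal A}$.

In general, averaging is not a multiple of a projection. For vector spaces graded by a finite group $G$, it is the action of $\sum_{g\in G}g$ on the component of trivial degree. This squares to zero if the characteristic divides $|G|$.

Averaging extends to any $\mathcal B$-$\mathcal B$-bimodule category $\mathcal Y$. Given $x,y\in Z_{\mathcal B}(\mathcal Y)$, pull $y$ back along the bimodule functor $b\mapsto b\,Ux$. This gives an object $z\in Z(\mathcal B)$, which represents $b\mapsto\langle b\,Ux,Uy\rangle$. By (Z3), $\langle1,z\rangle=\langle x,y\rangle$, so we obtain
$$\mathrm{av}\colon\ \langle Ux,Uy\rangle\to\langle x,y\rangle .\tag{2.3}$$
This map is natural in $x$ and $y$ and commutes with exact bimodule functors, since all these operations induce morphisms of the objects $z$. For $k\in\mathcal Y$, put
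$$\omega_k:=\mathrm{av}\,(URk\to k\to ULk)\ \in\ \langle Rk,Lk\rangle .$$

**Lemma 2.5.**

1. *Let $g'\colon Ux\to k$ and $g\colon k\to Uy$ have adjuncts $g'^\flat\colon x\to Rk$ and $g^\sharp\colon Lk\to y$. Then $\mathrm{av}(gg')=g^\sharp\,\omega_k\,g'^\flat$.*
2. *If $\mathcal B$ is unimodular, $\omega_k$ is invertible.*

*Proof.* The morphism $gg'$ is the composite of $Ug'^\flat$, the counit, the unit and $Ug^\sharp$. So (1) follows from the naturality of (2.3).

The exact bimodule functor $\mathcal B\boxtimes\mathcal B\to\mathcal Y$, $a\boxtimes b\mapsto bka$, takes $\omega_{1\boxtimes1}$ to $\omega_k$. It therefore suffices to prove (2) for $\omega_{1\boxtimes1}$. Its target $L(1\boxtimes1)$ is simple by (Z5). Passing to opposite categories shows that its source is simple as well. If $\omega_{1\boxtimes1}$ were zero, all $\omega_k$ would vanish, and by (1) so would averaging on $Z(\mathcal B)$. But the unit $1\to UL1$ has average $\Lambda_{\mathcal B}\neq0$. ∎

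## 3 Extruded graphs and their evaluation

### 3.1 Defect surfaces and extruded graphs

Fix a compact connected oriented surface $S$, possibly with boundary. A *shape* is a finite cell decomposition of $S$ (a PLCW decomposition [Ki]) with oriented 1-cells. Its cells are called *nodes*, *lines* and *domains*. Shapes are the unlabeled fine defect surfaces of [FS], with the nodes shrunk to points.

For uniform notation, we imagine each boundary circle capped by a disk labeled by $\mathrm{vect}$. These caps contribute trivially to all formulas, and no move removes them.

A *dart* is a line with one of its two directions. For a dart $h$, let $\bar h$ be the reversed dart, and let $h^+$ be the next dart along the boundary of the domain to the left of $h$. The darts $\bar h$ and $h^+$ start at the same node and enclose a *corner* of that domain.

**Definition 3.1.** An *extruded graph* is a shape with three levels of labels.

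1. Each domain $f$ carries a tensor category $\mathcal A_f$. We write $\mathcal A_h$ for the label to the left of $h$.
2. Each dart carries an $\mathcal A_h$-$\mathcal A_{\bar h}$-bimodule category $\mathcal M_h$, with $\mathcal M_{\bar h}=\overline{\mathcal M_h}$.
3. Each dart carries an object $m_h\in\mathcal M_h$, with $m_{\bar h}=\overline{m_h}$. Each node $v$ carries an object $x_v$ of its *ray category*, the cyclic relative Deligne product of the $\mathcal M_h$ for the darts starting at $v$.

The label of a line is that of its positively directed dart. A shape with labels of level 1 is a *colored shape*. A shape with labels of levels 1 and 2 is a *defect surface*.

Put $\mathcal A_{\rm tot}=\boxtimes_h\mathcal A_h$ and $\mathcal M_{\rm tot}=\boxtimes_h\mathcal M_h$. Let the factor of $\mathcal A_{\rm tot}$ with index $h^+$ act on $\mathcal M_{h^+}$ from the left and on $\mathcal M_{\bar h}$ from the right. The center of this bimodule category is the Deligne product of the ray categories. It contains $x=\boxtimes_vx_v$, whose functor is $X=\bigotimes_vX_v$. The *node space* is
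$$\mathrm N=X\big((m_h)_h\big).$$

### 3.2 Block spaces

Let $\mathrm I\in\mathcal M_{\rm tot}$ be the product of the silent objects of all lines. For $a=\boxtimes_h a_h\in\mathcal A_{\rm tot}$, set
$$\mathrm T^{\rm p}(a)=\langle a\,\mathrm I,Ux\rangle=\oint^mX\big((a_hm_h)_h\big).$$
The *pre-block space* is $\mathrm T^{\rm p}=\mathrm T^{\rm p}(1)$. It comes with the map $\delta\colon\mathrm N\to\mathrm T^{\rm p}$.

Sliding makes $a\mapsto a\,\mathrm I$ an exact bimodule functor, if on its source the factor with index $h^+$ acts from the right on the factor with index $h$. The functor $\mathrm T^{\rm p}(-)$ is the pull-back of $x$ along it. It therefore has commuting, multiplicative balancings
$$\gamma_h\colon\ \mathrm T^{\rm p}(\dots,a_hb,\ a_{h^+},\dots)\to\mathrm T^{\rm p}(\dots,a_h,\ ba_{h^+},\dots).$$
Concretely, $\gamma_h$ slides $b$ along $h$ and then moves it across the next corner by the balancing of the node label.

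Choose a *base dart* in each domain, and set the variables of all other darts to $1$. Carrying $b$ once around a domain by the maps $\gamma$ gives a balancing in the variable of its base dart. By (Z1) and (Z4), we obtain an object
$$z\in\boxtimes_fZ(\mathcal A_f)\qquad\text{with}\qquad\langle1,Uz\rangle=\mathrm T^{\rm p}.$$
By (Z5), the passage from the balanced functor $\mathrm T^{\rm p}(-)$ to $z$ is an equivalence of categories. The *block space* is
$$\mathrm T:=\langle1,z\rangle\subset\mathrm T^{\rm p}.$$
It is left exact in each node label and does not involve the objects $m_h$.

**Lemma 3.2.** *Two choices of base darts give objects $z$ that are related by an isomorphism inducing the identity on $\mathrm T^{\rm p}$.*

*Proof.* It suffices to replace one base dart $h$ by $h^+\ne h$. Let $Z$ and $Z^+$ be the two functors. Then $\gamma_h$ gives isomorphisms $Z(a)\to Z^+(a)$, and for $a=1$ this is the identity.

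Consider the two composites $Z(ab)\to Z^+(ba)$ formed from this isomorphism and a balancing. Both carry $b$ once around the domain and one step further, and both carry $a$ one step. They differ only in the order of commuting isomorphisms, so they agree. Finally, $\gamma_h$ commutes with the balancings of the other domains. ∎

### 3.3 Definition of the evaluation

Precomposition with $\boxtimes_f\Lambda_{\mathcal A_f}$ gives a map
$$\pi\colon\ \mathrm T^{\rm p}=\langle\boxtimes_fL1,z\rangle\to\langle1,z\rangle=\mathrm T .$$
It is the composite, in any order, of the averaging maps of the individual domains. By Lemma 3.2, neither $\mathrm T$ nor $\pi$ depends on the base darts.

**Definition 3.3.** The *evaluation* of an extruded graph $\Gamma$ is $|\Gamma|:=\pi\circ\delta\colon\mathrm N\to\mathrm T$.

The evaluation is natural in the node labels.

**Remark 3.4.** In the fusion setting, carrying $b$ around a domain is the holonomy of [FS, Section 3.2], and $\mathrm T$ is the block space defined there. With the integrals of Example 2.4, averaging in a domain is its holonomy idempotent. So Definition 3.3 extends the evaluation of [FS].

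### 3.4 Vacuum graphs

Every colored shape $\Sigma$ underlies a distinguished extruded graph. Give the darts the *split* labels
$$\mathcal M_h=\mathcal A_h\boxtimes\overline{\mathcal A_{\bar h}},$$
where each tensor category is regarded as a left module category over itself. Write the variable of the dart $h$ as $q_h\boxtimes\overline{r_{\bar h}}$. Define node labels by
$$X^0=\bigotimes_h\langle q_{h^+},r_h\rangle .$$
There is one factor for each corner, balanced by $\langle q,a^*r\rangle\cong\langle aq,r\rangle$. Together with the objects $m_h=1\boxtimes\overline1$, this is the *vacuum graph* $\Gamma_0$ of $\Sigma$. Its node space is spanned by $u_0=\bigotimes_h\mathrm{id}_1$.

**Proposition 3.5.**

1. *The block space of $\Gamma_0$ is $\bigotimes_f\mathrm{Int}(\mathcal A_f)$, and $|\Gamma_0|\,u_0=\bigotimes_f\Lambda_{\mathcal A_f}$.*
2. *Let $\Gamma$ differ from $\Gamma_0$ only in its node labels $X_v$, and let $u=\bigotimes_vu_v$ lie in its node space. Then there are morphisms of node labels $X^0_v\to X_v$ that take $u_0$ to $u$.*

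The proof is given in Appendix B.

## 4 Moves of invariance

### 4.1 Overview of moves

A move turns an extruded graph $\Gamma$ into an extruded graph $\Gamma'$ on $S$. It comes with a linear map $\psi\colon\mathrm N\to\mathrm N'$ and with an isomorphism $\Psi\colon\mathrm T\to\mathrm T'$, natural in the node labels. The isomorphisms $\Psi$ are constructed in Appendix A.1. From now on, we suppress variables that are not affected.

**OR – orientation reversal.** The orientation of a line is reversed, and the labels of all darts are kept. The map $\psi$ is the identity.

**C – contraction.** A line with distinct end nodes $v$ and $w$, of any valence, is contracted. The result must be a shape on $S$. This excludes an interior line joining two boundary nodes, and the only line of a graph. The new node has the label
$$\oint^mX_v(m)\otimes X_w(\overline m).$$
The balancing at a new corner is the composite of the old balancings and the slidings met along the contracted line. We put $\psi=\delta_m$.

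**EF – edge fusion.** Consider two distinct lines, oriented in parallel and not both on $\partial S$, that bound a bigon with unimodular label $\mathcal B$. Let their labels be $m\in{}_{\mathcal A}\mathcal M_{\mathcal B}$ and $n\in{}_{\mathcal B}\mathcal N_{\mathcal C}$, and put $k=m\boxtimes n$. The two lines are replaced by one line labeled by $Rk\in\mathcal M\,\square\,\mathcal N$. The ray categories and node labels do not change, so that
$$X(k,\overline l)=X'(Lk,\overline{Rl}).$$
We put $\psi=X'(\omega_k,1)$. It is invertible by Lemma 2.5.

In the fusion setting these are the moves of [FS]. There $L=R$, and with the adjunctions of [FS, Section 2.9] the morphism $\omega_k$ is the scalar $1/\dim\mathcal B$ that appears in their move **EF**.

**Definition 4.1.** A *pre-evaluation* assigns a linear map $\|\Gamma\|\colon\mathrm N\to\mathrm T$ to each extruded graph on $S$. It must be invariant under isotopies and under isomorphisms of node labels. It is *compatible* with a move if $\Psi\circ\|\Gamma\|=\|\Gamma'\|\circ\psi$. It is *additive* if it commutes with the maps induced by the inclusion of a direct summand of a node label.

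The two invariance conventions are tacit in [FS], where the result of a move is specified up to isotopy and canonical isomorphism.

**Theorem 4.2.** *The evaluation is an additive pre-evaluation, and it is compatible with* **OR**, **C** *and* **EF**.

The proof is given in Appendix A.1.

The auxiliary labels used below are built from $\mathrm{vect}$ and the given labels by taking regular modules, opposites, Deligne products and relative Deligne products. These operations preserve the fusion setting [FS, Sections 2.5 and 2.10]. Hence all results of this section also hold for pre-evaluations that are defined only in the fusion setting.

### 4.2 Pre-evaluations compatible with contraction

**Lemma 4.3.** *An additive pre-evaluation commutes with all morphisms of node labels.*

*Proof.* Let $\alpha\colon x\to y$, and let $i_x,i_y$ be the inclusions into $x\oplus y$. The morphisms $i_x$, $i_y$ and $i_x+i_y\alpha$ are inclusions of direct summands. By linearity, the pre-evaluation commutes with $i_y\alpha$. Since $i_y$ induces an injection of block spaces, it commutes with $\alpha$. ∎

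The next lemma moves a functor along a line $e$. Let $G\colon\mathcal M'\to\mathcal M$ be a right exact bimodule functor between two possible labels of $e$, with right adjoint $H$. Let $Y(n,\overline{n'})$ be node labels that treat $e$ as labeled by $\mathcal M$ at its start and by $\mathcal M'$ at its end. We form two graphs:

- $\Gamma_1$ has the line label $m'\in\mathcal M'$ and the node labels $Y(G-,-)$;
- $\Gamma_2$ has the line label $m\in\mathcal M$ and the node labels $Y(-,\overline{H-})$.

**Lemma 4.4.** *There is an isomorphism $\sigma\colon\mathrm T(\Gamma_1)\to\mathrm T(\Gamma_2)$, independent of the objects on the lines, such that every pre-evaluation compatible with* **C** *satisfies*
$$\sigma\,\|\Gamma_1\|\,Y(g,1)u=\|\Gamma_2\|\,Y(1,g^\flat)u .$$
*Here $u\in Y(m,\overline{m'})$, and $g\colon Gm'\to m$ is any morphism, with adjunct $g^\flat\colon m'\to Hm$.*

*Proof.* Subdivide $e$ by a new node. Label the first half by $m\in\mathcal M$, the second half by $m'\in\mathcal M'$, and the old nodes by $Y$. Label the new node by
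$$(n',\overline n)\mapsto\langle Gn',n\rangle=\langle n',Hn\rangle .$$
This functor is left exact in both variables, and it is balanced because $G$ is a bimodule functor. The vector $u\otimes g$ lies in the node space of the subdivided graph.

Either half can be contracted, even if $e$ is a loop or meets $\partial S$. By Lemma 2.2, contracting the first half gives $\Gamma_1$ and the vector $Y(g,1)u$. Contracting the second half gives $\Gamma_2$ and $Y(1,g^\flat)u$. By (2.2), the resulting balancings are those induced by the module constraints of $G$ and $H$. If $\Psi_1$ and $\Psi_2$ belong to the two contractions, take $\sigma=\Psi_2\Psi_1^{-1}$. ∎

Now let $\Gamma$ have node labels $X$ and the label $m\in\mathcal M$ on $e$. Suppose that $G$ is exact and that $g\colon Gm'\to m$ is an isomorphism. The *pull-back* $G^*\Gamma$ has the label $m'\in\mathcal M'$ on $e$ and the node labels $X(G-,\overline{G-})$. We identify its node space with that of $\Gamma$ by means of $X(g,g^{-1})$.

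**Corollary 4.5.** *There is a linear map $G_*\colon\mathrm T(G^*\Gamma)\to\mathrm T(\Gamma)$ such that $\|\Gamma\|=G_*\circ\|G^*\Gamma\|$ for every additive pre-evaluation compatible with* **C**. *If $G$ is an equivalence, additivity is not needed.*

*Proof.* Let $u\in\mathrm N(\Gamma)$. Apply Lemma 4.4 to $Y=X(-,\overline{G-})$ and the vector $X(1,g^{-1})u$. Then $\Gamma_1=G^*\Gamma$, and $\Gamma_2$ has the node labels $X(-,\overline{GH-})$.

By (Z3), the counit $\varepsilon\colon GH\to\mathrm{id}$ gives a morphism from these node labels to $X$. Since $\varepsilon\circ G(g^\flat)=g$, it takes the resulting vector of $\mathrm N(\Gamma_2)$ to $u$. Let $G_*$ be $\sigma$ followed by the map induced by $\varepsilon$, and use Lemma 4.3. If $G$ is an equivalence, then $\varepsilon$ is an isomorphism, and Lemma 4.3 is not needed. ∎

**Theorem 4.6.** *Let $\|-\|$ be an additive pre-evaluation compatible with* **C**, *and let $\Sigma$ be a colored shape.*

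1. *If some domain label of $\Sigma$ is not unimodular, then $\|\Gamma\|=0$ for all extruded graphs $\Gamma$ over $\Sigma$.*
2. *Otherwise, there is a unique scalar $c(\Sigma)$ with $\|\Gamma\|=c(\Sigma)\,|\Gamma|$ for all $\Gamma$ over $\Sigma$.*

*The functions $c$ that occur are exactly those that do not change under contraction of lines.*

*Proof.* Let $\Gamma$ lie over $\Sigma$, and let $u=\bigotimes_vu_v\in\mathrm N(\Gamma)$. For a line labeled by $m\in{}_{\mathcal A}\mathcal M_{\mathcal C}$, consider the exact bimodule functor
$$G_m\colon\ \mathcal A\boxtimes\overline{\mathcal C}\to\mathcal M,\qquad a\boxtimes\overline b\mapsto amb^* .\tag{4.1}$$
It sends $1\boxtimes\overline1$ to $m$. Pull $\Gamma$ back along these functors, one line at a time. The result differs from the vacuum graph only in its node labels.

By Corollary 4.5, Proposition 3.5(2) and Lemma 4.3, there is a linear map $\Theta_u\colon\mathrm T(\Gamma_0)\to\mathrm T(\Gamma)$ with
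$$\|\Gamma\|\,u=\Theta_u\big(\|\Gamma_0\|\,u_0\big).$$
The map $\Theta_u$ does not depend on the pre-evaluation. By Theorem 4.2, the same formula therefore holds for $|-|$.

Now use Propositions 2.3 and 3.5(1). In case (1), we have $\mathrm T(\Gamma_0)=0$. In case (2), $\mathrm T(\Gamma_0)$ has the basis $|\Gamma_0|u_0$, and $c(\Sigma)$ is the coordinate of $\|\Gamma_0\|u_0$. Since the vectors $u$ span $\mathrm N(\Gamma)$, both claims follow.

Finally, apply a contraction $\Sigma\to\Sigma'$ to $\Gamma_0$. Compatibility of $\|-\|$ and of $|-|$ gives
$$c(\Sigma)\,\Psi|\Gamma_0|u_0=c(\Sigma')\,\Psi|\Gamma_0|u_0 ,\tag{4.2}$$
so $c(\Sigma)=c(\Sigma')$. Conversely, by Theorem 4.2, every such function defines an additive pre-evaluation compatible with **C**. ∎

Part (1) is not explained by a general vanishing of block spaces. For arbitrary domain labels, the block space of a lasso graph with silent node label is the endomorphism space of that label.

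### 4.3 Uniqueness of the evaluation

For the rest of Section 4, all domain labels are unimodular. We use three ways of refining a colored shape.

- *Subdivision.* A bivalent node is inserted on a line. One of the two halves may be given either orientation.
- *Splitting.* Two line ends that enclose a corner of a domain, not both on $\partial S$, are pulled off their node onto a new trivalent node. A new line joins it to the old node. This line lies on $\partial S$ if one of the two ends does.
- *Doubling.* A line with distinct end nodes is replaced by two parallel lines. The bigon between them may be given any label.

The first two are undone by **C**, and the third by **EF**.

**Lemma 4.7.**

1. *The label $\mathcal B$ of a domain can be changed to any label $\mathcal A$ by a sequence consisting of subdivisions, splittings and their inverses, one doubling that creates a bigon labeled by $\mathcal A$, and one inverse doubling that removes a bigon labeled by $\mathcal B$.*
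2. *Any two colored shapes on $S$ are related by refinements, their inverses and isotopy.*

The proof is given in Appendix A.2.

**Lemma 4.8.** *Let $\widetilde\Sigma$ arise from $\Sigma$ by a subdivision or a splitting. Every extruded graph over $\Sigma$ is, up to an isomorphism of node labels, the contraction of a graph over $\widetilde\Sigma$ for which $\psi$ is surjective. The categories and node labels of the latter graph can be chosen independently of the objects on the lines.*

*Proof.* For a subdivision, label the new node by the Hom-functor and both halves by the old label.

For a splitting, let $k=m\boxtimes n\in\mathcal M\boxtimes\mathcal N$ be the variable of the two ends. The node label has the form $X'(Lk)$, where $X'$ is a functor on $\mathcal M\,\square\,\mathcal N$. Label the new line by $Lk\in\mathcal M\,\square\,\mathcal N$, the old node by $X'$, and the new node by $(k,\overline p)\mapsto\langle Lk,p\rangle=\langle k,Up\rangle$.

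In both cases, Lemma 2.2 shows that contraction restores the old labels and takes $u\otimes\mathrm{id}$ to $u$. ∎

**Theorem 4.9.** *Let $S$ be a compact connected oriented surface, and let $\|-\|$ be a pre-evaluation on $S$ that is compatible with* **C** *and* **EF**.

1. *If $\|-\|$ is additive, then $\|-\|=c\,|-|$ for a single scalar $c$. In particular, $\|-\|=|-|$ as soon as $\|\Gamma\|u=|\Gamma|u\neq0$ for one graph $\Gamma$ and one vector $u$.*
2. *If $\|-\|$ agrees with $|-|$ on all extruded graphs of one fixed shape, then $\|-\|=|-|$. Additivity is not assumed here.*

*Proof.* (1) The function $c$ of Theorem 4.6 is unchanged by **C**. Equation (4.2), applied to an edge fusion, shows that it is also unchanged by **EF**. By Lemma 4.7(2), it is constant.

(2) The difference $\|-\|-|-|$ is compatible with **C** and **EF**. Call a shape *null* if this difference vanishes for all its labelings. By Lemma 4.7(2), it suffices to show that a shape $\Sigma$ is null if and only if a refinement $\widetilde\Sigma$ is.

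If $\Sigma$ is null, then so is $\widetilde\Sigma$, since $\Psi$ is injective. For subdivisions and splittings, the converse follows from Lemma 4.8.

For a doubling, assume that $\widetilde\Sigma$ is null. Let $\Gamma$ have shape $\Sigma$, with $m\in{}_{\mathcal A}\mathcal M_{\mathcal C}$ on the line in question. By (Z5) and Lemma 2.5(2), the equivalence $G\colon\mathcal A\,\square\,\mathcal M\to\mathcal M$ sends $m'=R(1\boxtimes m)$ to an object isomorphic to $m$. The graph $G^*\Gamma$ is the edge fusion of a graph of shape $\widetilde\Sigma$, with bigon label $\mathcal A$ and line labels $1\in\mathcal A$ and $m\in\mathcal M$. Since $\psi$ is invertible, the difference vanishes on $G^*\Gamma$. By Corollary 4.5, it vanishes on $\Gamma$. ∎

For $S=\mathbb S^2$ and the lasso shape, part (2) gives [FS, Theorem 4.7], and shows that compatibility with **OR** need not be assumed there.

**Remark 4.10.** Additivity cannot be dropped from part (1). For any function $\chi\colon\mathbb N\to\mathbb K$, the maps $\chi(\dim\mathrm T)\,|\Gamma|$ are compatible with all moves. Non-zero evaluations with block spaces of every positive dimension occur on every shape, already for the label $\mathrm{vect}$. So without additivity no finite set of graphs can serve as a normalization.

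Compatibility with **EF** cannot be dropped either. By Theorem 4.6, one could then multiply the evaluation by any function of the unordered list of domain labels.

### 4.4 Uniqueness of the block spaces

So far, pre-evaluations took values in the block spaces. We now remove this requirement.

A *target* $\mathrm W$ assigns to each defect surface a vector-space-valued functor of the node labels that is left exact in each of them. It also assigns to each move **C** or **EF** an isomorphism $\Psi\colon\mathrm W\to\mathrm W'$, natural in the node labels. No relations between these isomorphisms are imposed. Definition 4.1 makes sense for maps $\mathrm N\to\mathrm W$, and Lemmas 4.3 and 4.4 hold with the same proofs.

**Theorem 4.11.** *Let $\|-\|$ be an additive pre-evaluation with values in a target $\mathrm W$, compatible with* **C** *and* **EF**. *Then for each defect surface there is a unique natural transformation $\theta\colon\mathrm T\to\mathrm W$ with $\|\Gamma\|=\theta\circ|\Gamma|$ for all $\Gamma$ over it. These transformations commute with the isomorphisms $\Psi$.*

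*Proof.* For fixed node labels, let $\widehat{\mathrm N}$ be the direct sum of the node spaces over all choices of objects on the lines. We regard $\delta$, $|-|$ and $\|-\|$ as maps on $\widehat{\mathrm N}$.

Apply Lemma 4.4 with $G=\mathrm{id}$. The case $g=\mathrm{id}$ shows that $\sigma$ fixes the image of $\|-\|$. The general case then shows that $\|-\|$ satisfies the dinaturality relations (2.1).

*Step 1: injective node labels.* Suppose that all node labels are injective. Since $L$ is exact, $Ux$ is injective, and hence a sum of pure tensors. By Lemma 2.2, $\delta\colon\widehat{\mathrm N}\to\mathrm T^{\rm p}$ is surjective, and $\|-\|$ vanishes on its kernel.

By (Z3) and Section 3.2, the functor $x\mapsto z$ is right adjoint to an exact functor, so $z$ is injective too. The morphism $\boxtimes_f\Lambda_{\mathcal A_f}$ is a monomorphism, being non-zero with simple source. Hence $\pi$ is surjective, and so is $|-|\colon\widehat{\mathrm N}\to\mathrm T$.

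*Step 2: reduction to a statement on kernels.* Call a defect surface *good* if, for all node labels, $\|-\|$ vanishes on the kernel of $|-|$. Since $\mathrm W$ preserves monomorphisms, this vanishing passes from node labels to their subobjects. It therefore suffices to test injective labels.

For a good defect surface, Step 1 gives a unique natural $\theta$ on injective labels. By left exactness, it extends uniquely to all labels. Embedding labels into injective ones shows that $\|-\|=\theta\circ|-|$ in general. The transformations $\theta\Psi$ and $\Psi\theta$ agree on the image of $|-|$, hence on injective labels, hence everywhere.

It remains to show that all defect surfaces are good. Call a colored shape good if all defect surfaces over it are.

*Step 3: three immediate cases.* If all domains are labeled by $\mathrm{vect}$, then $|-|=\delta$, so the colored shape is good by Step 1. A refinement of a good colored shape is good, because $\Psi$ is injective. If a subdivision or splitting of $\Sigma$ is good, then $\Sigma$ is good by Lemma 4.8.

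*Step 4: removing a bigon labeled by $\mathrm{vect}$.* Let $\widetilde\Sigma$ be good and arise from $\Sigma$ by doubling a line $e$, with bigon label $\mathrm{vect}$. We show that $\Sigma$ is good. Let $\mathcal A$ and $\mathcal C$ be the labels on the two sides of $e$.

First let $e$ carry the split label $\mathcal A\boxtimes\overline{\mathcal C}$. This is the fusion of the labels $\mathcal A$ and $\overline{\mathcal C}$. The fusion does not change $\mathrm T^{\rm p}$, and $\psi$ commutes with $\delta$. For injective node labels, Step 1 applied to $\widetilde\Sigma$ shows that every vector of $\widehat{\mathrm N}$ over $\Sigma$ lies in the image of $\psi$, up to the kernel of $\delta$. Both $|-|$ and $\|-\|$ vanish on that kernel. So the defect surface is good.

Now let $e$ carry any label $\mathcal M$, and let $X$ be any node labels. Take a projective generator $p$ of $\mathcal M$, and let $J$ be the right adjoint of the functor $G=G_p$ of (4.1). The objects $apb^*$ are projective, so $J$ is exact. Every object of $\mathcal M$ is a quotient of a sum of copies of $p$, so the counit $GJ\to\mathrm{id}$ is an epimorphism. Hence $X$ embeds into $X(GJ-,-)$, and it suffices to treat the latter node labels.

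Apply Lemma 4.4 to the functor $J$, with $Y=X(G-,-)$ and $g=\mathrm{id}$. It sends each vector for the labels $X(GJ-,-)$ to a vector on a graph in which $e$ has the split label. The values of both $|-|$ and $\|-\|$ on the two vectors correspond under isomorphisms that do not depend on the objects on the lines. So the claim follows from the split case.

*Step 5.* Start with all domains labeled by $\mathrm{vect}$, and change the labels one at a time by Lemma 4.7(1). The only bigons removed are labeled by $\mathrm{vect}$. By Steps 3 and 4, every colored shape is good. ∎

## A Details on moves

### A.1 Proof of Theorem 4.2

The evaluation depends only on the combinatorics of the graph and is natural in the node labels. So it is an additive pre-evaluation.

**OR.** The construction of Section 3 uses darts only, and never the orientation of a line. We take $\Psi=\mathrm{id}$.

**C.** Let $e$ be the contracted line. Every domain has a dart that does not lie on $e$; choose the base darts among these. Since contractions commute, the functor $\mathrm T^{\rm p}(a)$ of $\Gamma'$ is that of $\Gamma$ with the variables of the two darts of $e$ set to $1$. For the same reason, $\delta'\psi=\delta$.

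By the definition of the new balancings, carrying an object around a domain of $\Gamma'$ is the same composite of slidings and balancings as in $\Gamma$. Hence $z'=z$. This defines $\Psi$ and gives $\pi'=\pi$, which proves compatibility.

**EF.** Put $\mathcal Y=\mathcal M\boxtimes\mathcal N$ and $\mathcal K=Z_{\mathcal B}(\mathcal Y)$. Fix the variables of all other lines, and the objects $a_h$ for all domains except the bigon. Then $X'$ is an object of $\mathcal K\boxtimes\overline{\mathcal K}$, and $X$ is its image under $U\boxtimes\overline U$. Applying this exact functor, and precomposing with the canonical map $\int_kk\boxtimes\overline k\to\int_pUp\boxtimes\overline{Up}$, defines
$$j\colon\ \oint^pX'(p,\overline p)\to\oint^kX(k,\overline k).$$
Carrying objects around the bigon makes $b\mapsto\oint^kX(bk,\overline k)$ an object $z_{\mathcal B}\in Z(\mathcal B)$, which depends left exactly on $X'$. We claim that $j$ is an isomorphism onto the subspace $\langle1,z_{\mathcal B}\rangle$, and that
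$$j\circ\delta_{Rk}\circ X'(\omega_k,1)=\mathrm{av}\circ\delta_k .\tag{A.1}$$

Suppose first that $X'(p,\overline{p'})=\langle p,y\rangle\otimes\langle x,p'\rangle$ is a pure tensor. By Lemma 2.2 and (2.2), $z_{\mathcal B}$ represents $b\mapsto\langle b\,Ux,Uy\rangle$, with the balancing induced by those of $x$ and $y$. The map $j$ is the inclusion $\langle x,y\rangle\subset\langle Ux,Uy\rangle$. By Section 2.3 its image is $\langle1,z_{\mathcal B}\rangle$, and (A.1) is Lemma 2.5(1).

A general $X'$ embeds into a sum of pure tensors, and this induces an embedding of $z_{\mathcal B}$. Whether a map $1\to Uz_{\mathcal B}$ is a morphism in the center can be tested after such an embedding. So $j$ always lands in $\langle1,z_{\mathcal B}\rangle$. Both claims now follow from Lemma 2.1.

The map $j$ is natural in $X'$. It commutes with the slidings of $\mathcal A$ and $\mathcal C$, because $U$ is an $\mathcal A$-$\mathcal C$-bimodule functor. Now contract the remaining lines. This operation is left exact and acts on other variables, so it commutes with $\langle1,-\rangle$ and with averaging in $Z(\mathcal B)$.

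Thus $j$ identifies $z'$ with the object obtained from $z$ by applying $\langle1,-\rangle$ in the factor $Z(\mathcal B)$ of the bigon. This gives $\mathrm T'\cong\mathrm T$, and we let $\Psi$ be the inverse. By (A.1), $\delta'\psi$ is $\delta$ followed by averaging in the bigon. Averaging in the other domains gives $|\Gamma'|\psi=\Psi|\Gamma|$. ∎

### A.2 Proof of Lemma 4.7

The orientation of a line can be reversed by a subdivision followed by an inverse subdivision. So we ignore orientations.

Let an end of an interior line $\ell$ be next to an end of a different line $e$. Split these two ends off their node, and then contract $e$. The contraction is the inverse of a splitting at the far end of $e$. The total effect is to *shift* the end of $\ell$ along $e$. This also works if $e$ is a loop or lies on $\partial S$.

Next we cut a domain along a diagonal between two distinct corners. By subdividing all lines first, and undoing this afterwards, we may assume that there are no loops. Let the domain have the darts $h_1,\dots,h_n$, and let the diagonal cut off $h_1,\dots,h_i$, where $1\le i<n$. Double the line of $h_1$ inside the domain, and shift the end of the new line along $h_2,\dots,h_i$. This produces the diagonal. The piece that is cut off carries the label of the bigon, which is arbitrary. The other piece keeps the old label.

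To prove (1), subdivide so that the domain has at least two corners, and cut off a piece with the new label $\mathcal A$. The same colored shape arises from a domain labeled by $\mathcal A$, by cutting off the complementary piece with the label $\mathcal B$. Run that second procedure backwards.

By [Ki, Theorem 8.1], any two PLCW decompositions of a compact polyhedron are related by elementary subdivisions and their inverses. On a surface, an elementary subdivision either subdivides a line or cuts a domain along a diagonal between distinct corners. Together with (1), this proves (2). ∎

## B Details on vacuum graphs

This appendix proves Proposition 3.5.

(1) Contracting a line with split label is the same as contracting its two factors separately. The contraction therefore pairs $r_h$ with $q_h$ for every dart, and
$$\mathrm T^{\rm p}(a)=\bigotimes_f\ \oint^q\ \bigotimes_{h\text{ in }f}\langle a_{h^+}q_{h^+},q_h\rangle .$$
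The balancings of a domain act only on its own factor. Hence $z=\boxtimes_fz_f$.

Fix a domain with darts $h_1,\dots,h_n$ and base dart $h_1$. Its factor receives the vectors $\delta(g_1\otimes\dots\otimes g_n)$, where $g_i\colon q_{i+1}\to q_i$ for $i<n$ and $g_n\colon aq_1\to q_n$. Contracting $q_2,\dots,q_n$ by Lemma 2.2 composes these morphisms. So $z_f$ represents
$$Z(a)=\oint^q\langle aq,q\rangle=\Big\langle a\int_qqq^*,\ 1\Big\rangle=\langle a,C\rangle,\qquad C=\int^qqq^* .$$
The second equality uses exactness of the tensor product, and the third uses duality. The map $\delta_q$ becomes composition with the structure morphism $i_q\colon qq^*\to C$.

To find the balancing, replace $a$ by $ab$ and carry $b$ around the domain. By (2.2), sliding along $h_i$ replaces $q_i$ by $bq_i$ and composes $g_i$ with the unit $q_i\to b^*bq_i$. Crossing the next corner turns the result into $bg_i$. So the balancing $Z(ab)\to Z(ba)$ is
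$$\delta_q(g)\mapsto\delta_{bq}(bg)\qquad\text{for }g\colon abq\to q .$$
Taking $a=qq^*b^*$ shows that the corresponding half-braiding $Cb^*\to b^*C$, precomposed with $i_qb^*$, is
$$qq^*b^*\xrightarrow{\ \mathrm{coev}\ }b^*(bq)(bq)^*\xrightarrow{\ b^*i_{bq}\ }b^*C .$$
This is the formula that defines the half-braiding of $L1$ on the coend $C$ [DS, Sh1]. Thus $z_f=L1$, and $\mathrm T=\bigotimes_f\mathrm{Int}(\mathcal A_f)$.

In each factor, $\delta u_0$ is the unit $i_1\colon1\to UL1$. It corresponds to $\mathrm{id}_{L1}$, so its average is $\Lambda_{\mathcal A_f}$.

(2) The variables at a node $v$ fall into pairs $(\overline{r_h},q_{h^+})$, one for each corner, and each balancing involves a single pair. By (Z4) and (Z5), setting all $r_h=1$ is an equivalence from the ray category to the Deligne product of the categories $\mathcal A_h$ over the corners at $v$. It takes $X^0_v$ to the functor represented by $1\boxtimes\dots\boxtimes1$. By the Yoneda lemma, evaluation on $\bigotimes\mathrm{id}_1$ is a bijection from the morphisms $X^0_v\to X_v$ to $X_v(1,\dots,1)$. We take the morphism that corresponds to $u_v$. ∎
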